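\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\torus}{{\mathcal C}_A}
\newcommand{\norm}[1]{\left\| #1 \right\|_2}
\newcommand{\supnorm}[1]{\left\| #1 \right\|_\infty}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[An elementary proof of the supremum bound]{An elementary proof of
the supremum bound for Hecke eigenfunctions of quantized cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


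\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kurlberg's theorem that the
normalized Hecke eigenfunctions of a quantized cat map are bounded by
$2/\sqrt{1+1/p}$ when the inverse Planck constant is an odd inert
prime $p$. Completing a square reduces the theorem to the classical
character sum estimate used for split primes, now over the field with
$p^2$ elements. We prove that estimate as well, by a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

Quantized cat maps, introduced by Hannay and Berry \cite{BH}, are among
the few chaotic systems for which the size of eigenfunctions is known
precisely. A hyperbolic matrix $A \in SL_2(\Z)$, acting on the torus,
gives rise for each inverse Planck constant $N$ to a unitary operator
$U_N(A)$ on $H_N = L^2(\Z/N\Z)$. Kurlberg and Rudnick \cite{cat1} placed
this operator in a commutative group of Hecke operators, whose joint
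eigenfunctions are the \emph{Hecke eigenfunctions}. (The definitions are
in section~\ref{sec:background}.) In \cite{catsup} they bounded these
functions uniformly when $N$ is a split prime. The inert primes, modulo
which $A$ cannot be diagonalized, are the subject of the main theorem
of \cite{K}.

\begin{thm}[Kurlberg]
\label{thm:main}
Let $p$ be an odd prime that is inert for $A$. Every Hecke
eigenfunction $\phi \in H_p$ with $\norm{\phi}=1$ satisfies
$$
\supnorm{\phi} \leq \frac{2}{\sqrt{1+1/p}}.
$$
\end{thm}

{\em Remark:} The statement in \cite{K} also asks that $A$ not be upper
triangular modulo $p$. For inert $p$ this is automatic.

Our purpose is to give a simpler proof. We show directly that
$$
(p+1)|\phi(x)|^2 \leq 2p + |S|,
$$
where $S$ is a sum of the following classical kind, with $q=p^2$.

\begin{thm}[Weil \cite{weil}]
\label{thm:weil}
Let $q$ be an odd prime power, $\chi$ a character of $\fq^\times$, and
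$\Psi$ a nontrivial additive character of $\fq$. If
$f(X)=aX^2+bX \in \fq[X]$ and $a \neq 0$, then
$$
\Bigl| \sum_{z \in \fq^\times} \chi(z) \Psi(f(z)) \Bigr| \leq 2\sqrt{q}.
$$
\end{thm}

This is a textbook estimate (see \cite[Chapter~II, Theorem~2G]{schmidt}),
and with $q=p$ it is the one used for split primes in \cite{catsup}. A
reader who accepts it may stop after section~\ref{sec:main}. We prove it
in section~\ref{sec:weil}, so that no estimate is left to a citation.

\subsection{Comparison with earlier proofs}

We know of two earlier proofs of uniform boundedness at inert primes.
Gurevich and Hadani \cite{GH} obtain the bound $2$ by constructing
perverse sheaves that underlie the eigenfunctions. Kurlberg \cite{K}
shows that the Hecke eigenspaces have dimension at most one, computes the
kernels of the projections onto them, and arrives at a sum of a product
of three characters with rational arguments. He interprets that product
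as an id\`ele class character, determines its conductor case by case,
and applies the Riemann hypothesis for curves.

From \cite{K} we keep the idea of projecting a delta function, the
formula \eqref{eq:diagonal} for the propagator, and the use of Hilbert's
Theorem~90. The new step is Proposition~\ref{prop:line}, which we have
not found in the literature. It writes the diagonal entries of the $p+1$
Hecke operators as sums of one fixed function over the $p+1$ lines
through the origin in $\mathbb{F}_{p^2}$. Averaging over the Hecke group
then gives a sum over $\mathbb{F}_{p^2}^\times$ with a polynomial phase.
As a result we need neither id\`ele class characters and their conductors
nor the general Riemann hypothesis for curves, and the point $x=0$ needs
no separate estimate. The Cauchy--Schwarz inequality takes the place of
multiplicity one.

We claim no new ideas in section~\ref{sec:weil}. The $L$-function step is
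standard \cite[Chapter~II]{schmidt}, and the counting step is Bombieri's
version \cite{bombieri} of Stepanov's method \cite{stepanov}. The curve
involved has a single point at infinity, so counting monomials replaces
the Riemann--Roch theorem, a device familiar from coding theory
\cite{HLP}.

\section{Background}
\label{sec:background}

\subsection{Notation}
Throughout, $p$ is an odd prime, $\Lambda$ is the quadratic character of
$\fp^\times$, and $\psi(x)=e^{2\pi i rx/p}$ with $r=(p+1)/2$. Put
$G=\sum_{s \in \fp}\psi(s^2)$. Completing the square gives
\begin{equation}
\label{eq:gauss}
\sum_{s \in \fp} \psi(\alpha s^2+2\beta s)
= \Lambda(\alpha)\, G\, \psi(-\beta^2/\alpha)
\qquad (\alpha \in \fp^\times,\ \beta \in \fp).
\end{equation}
The space of states is $H_p=L^2(\fp)$, with
$\langle \phi_1,\phi_2 \rangle = p^{-1}\sum_x \phi_1(x)\overline{\phi_2(x)}$.
We write $\delta_x$ for the indicator function of the point $x \in \fp$.

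\subsection{The Weil representation}
As in \cite{cat1,K}, we take $A \equiv I \bmod 2$ and quantize by reducing
modulo $p$ and applying the Weil representation $U_p$ of $SL_2(\fp)$.
(The parity condition plays no further role.) This unitary representation
is given on the generators $n_b=\smat{1}{b}{0}{1}$,
$m_t=\smat{t}{0}{0}{1/t}$ and $w=\smat{0}{1}{-1}{0}$ by
\begin{gather*}
(U_p(n_b)\phi)(x)=\psi(bx^2)\phi(x), \qquad
(U_p(m_t)\phi)(x)=\Lambda(t)\phi(tx), \\
(U_p(w)\phi)(x)=\frac{G}{p}\sum_{y \in \fp}\psi(2xy)\phi(y).
\end{gather*}
Only the diagonal entries $K_x(B):=(U_p(B)\delta_x)(x)$ will be needed.
Clearly $K_x(I)=1$ and $K_x(-I)=\Lambda(-1)\delta_0(x)$. If
$B=\smat{a}{b}{c}{d}$ with $c \neq 0$, then $B=n_{a/c}\,w\,n_{cd}\,m_{-c}$.
When we apply these four operators to $\delta_x$, only the term $y=-x/c$
survives, and so
\begin{equation}
\label{eq:diagonal}
p\,K_x(B)=\Lambda(-c)\,G\,\psi\Bigl(\frac{(\trace B-2)x^2}{c}\Bigr).
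\end{equation}

\subsection{Hecke operators}
Let $p$ be inert, meaning that the characteristic polynomial of $A$ is
irreducible modulo $p$. The matrices over $\fp$ that commute with $A$ then
form a field $L=\fp[A]$ with $p^2$ elements, whose trace and norm are the
matrix trace and determinant. The Hecke operators are the $U_p(B)$ with
$B$ in
$$
\torus=\{B \in L : \det B=1\}.
$$
A Hecke eigenfunction is a nonzero $\phi \in H_p$ with
$U_p(B)\phi=\nu(B)\phi$ for all $B \in \torus$, where $\nu$ is a
character of $\torus$.

The lower left entry of $A$ is nonzero modulo $p$. Dividing
$A-\frac12(\trace A)I$ by it, we obtain $J \in L$ with trace $0$ and lower
left entry $1$. Its square is a scalar $D$, and $\Lambda(D)=-1$ because
$L=\fp[J]$ is a field. We write elements of $L$ as $z=u+vJ$ with
$u,v \in \fp$, and put $z'=u-vJ$, so that $zz'=\det z=u^2-Dv^2$. By
Hilbert's Theorem~90, the map $z \mapsto z/z'$ is an isomorphism from
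$L^\times/\fp^\times$ onto $\torus$. In particular $|\torus|=p+1$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Hecke operators and sums over lines}
Fix $x \in \fp$. On $L$ consider the nontrivial additive character
$\Psi=\psi\circ\trace$ and the quadratic polynomial
$f(z)=J(2xz-z^2/2)$. For $z=u+vJ$ and $s \in \fp$ we have
\begin{equation}
\label{eq:phase}
\Psi(f(sz))=\psi(-2Duv\,s^2+4Dxv\,s).
\end{equation}

\begin{prop}
\label{prop:line}
For every $z=u+vJ \in L^\times$,
$$
p\,K_x(z/z') = 2p\,\delta_0(v)-\Lambda(\det z)\sum_{s \in \fp}\Psi(f(sz)).
$$
\end{prop}

\begin{proof}
If $v=0$, then $z/z'=I$ and the claim reads $p=2p-p$. If $u=0$, then
$z/z'=-I$ and both sides equal $p\Lambda(-1)\delta_0(x)$, since
$\Lambda(D)=-1$. If $uv \neq 0$, the matrix
$$
z/z'=\frac{u^2+Dv^2+2uvJ}{\det z}
$$
has lower left entry $2uv/\det z$ and trace $2+4Dv^2/\det z$. Hence
\eqref{eq:diagonal} gives
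$$
p\,K_x(z/z')=\Lambda(\det z)\,\Lambda(-2uv)\,G\,\psi(2Dx^2v/u),
$$
while \eqref{eq:gauss} and \eqref{eq:phase} give
$$
\sum_{s \in \fp}\Psi(f(sz))=\Lambda(-2Duv)\,G\,\psi(2Dx^2v/u).
$$
The claim again follows from $\Lambda(D)=-1$.
\end{proof}

\subsection{Conclusion}
Let $\phi$ have character $\nu$. The orthogonal projection onto the
$\nu$-eigenspace is
$P=(p+1)^{-1}\sum_{B \in \torus}\overline{\nu}(B)U_p(B)$. Since
$\phi(x)=p\langle \phi,\delta_x\rangle=p\langle \phi,P\delta_x\rangle$,
the Cauchy--Schwarz inequality yields
\begin{equation}
\label{eq:cs}
|\phi(x)|^2 \leq p^2\langle P\delta_x,\delta_x\rangle
=\frac{1}{p+1}\sum_{B \in \torus}\overline{\nu}(B)\,p\,K_x(B).
\end{equation}
The character $\chi(z)=\overline{\nu}(z/z')\Lambda(\det z)$ of $L^\times$
is trivial on $\fp^\times$. Multiply the identity of
Proposition~\ref{prop:line} by $\overline{\nu}(z/z')$ and sum over
representatives $z$ of $L^\times/\fp^\times$. The points $sz$ with
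$s \neq 0$ run through $L^\times$ exactly once, so
\begin{equation}
\label{eq:sum}
\sum_{B \in \torus}\overline{\nu}(B)\,p\,K_x(B)
=2p-\sum_{z \in L^\times}\chi(z)\Psi(f(z))
-\sum_{z \in L^\times/\fp^\times}\chi(z).
\end{equation}
The last sum, which comes from $s=0$, equals $0$ or $p+1$, and so is
nonnegative. The sum over $L^\times$ has absolute value at most $2p$, by
Theorem~\ref{thm:weil} with $q=p^2$. Therefore
$|\phi(x)|^2 \leq 4p/(p+1)$. \qed

\medskip
The next two remarks are by-products and are not used in the proof.

\begin{remark}
Sum \eqref{eq:sum} over $x$. By \eqref{eq:phase} the sum over $L^\times$
contributes $p(p-1)$, so $P$ has trace $1$ if $\chi$ is nontrivial and
trace $0$ otherwise. Thus \eqref{eq:cs} is an equality, and
$$
(p+1)|\phi(x)|^2=2p-\sum_{z \in L^\times}\chi(z)\Psi(f(z)).
$$
The sum here is one of the Hermite character sums studied by Evans
\cite{evans}. The formula was suggested by the identity
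$(\trace\gamma)^2=2+\trace(\gamma^2)$ for $\gamma \in SU(2)$, together
with the view of eigenfunctions as Frobenius traces taken in \cite{GH}.
For base change of the Weil representation itself, see \cite{HW}.
\end{remark}

\begin{remark}
The method also covers the other odd primes modulo which $A$ is not upper
triangular. If $\Lambda(D)=1$, then $L\simeq\fp\times\fp$ and
$|\torus|=p-1$, and the same computation gives
$pK_x(z/z')=\Lambda(\det z)\sum_s\Psi(f(sz))$. The sum over $L^\times$ is
now a product of two sums as in Theorem~\ref{thm:weil} with $q=p$. Hence
$(p-1)|\phi(x)|^2$ is at most $4p$ for nontrivial $\chi$, and at most
$(\sqrt p+1)^2+p-1 \leq 4p$ for trivial $\chi$. This is the bound
$2/\sqrt{1-1/p}$ proved in \cite[section~4]{catsup}. If $D=0$, then
$pK_x(I+tJ)=\sum_s\psi(-ts^2)$ for all $t \in \fp$, and averaging as in
\eqref{eq:cs} over the group of these $p$ matrices gives
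$|\phi(x)|^2 \leq 2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:weil}}
\label{sec:weil}

\subsection{Passing to extension fields}
Set $\chi(0)=0$. With $\Nm$ and $\Tr$ the norm and trace from
$\mathbb{F}_{q^n}$ to $\fq$, let
$$
S_n=\sum_{z \in \mathbb{F}_{q^n}}\chi(\Nm z)\Psi(\Tr f(z)).
$$
The sum to be bounded is $S_1$.

\begin{lem}
\label{lem:roots}
There are $\omega_1,\omega_2 \in \C$ with $S_n=-\omega_1^n-\omega_2^n$ for
all $n \geq 1$.
\end{lem}

\begin{proof}
For a monic $h \in \fq[X]$ with roots $z_1,\dots,z_n$, put
$\lambda(h)=\chi(\prod z_i)\Psi(\sum f(z_i))$. This function is completely
multiplicative. If $n \geq 3$ and $c_1,\dots,c_n$ are the elementary
symmetric functions of the roots, then
$\lambda(h)=\chi(c_n)\Psi(ac_1^2-2ac_2+bc_1)$, whose sum over $c_2$
vanishes. Hence, for some $\omega_1,\omega_2 \in \C$,
$$
\prod_{h \text{ irreducible}}\bigl(1-\lambda(h)t^{\deg h}\bigr)^{-1}
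=\sum_h\lambda(h)t^{\deg h}=(1-\omega_1t)(1-\omega_2t).
$$
Apply $t\frac{d}{dt}\log$ and compare coefficients of $t^n$. The right
side gives $-\omega_1^n-\omega_2^n$. The left side gives the sum of
$(\deg h)\lambda(h)^{n/\deg h}$ over irreducible $h$ of degree dividing
$n$. This is $S_n$, with the elements $z$ grouped by minimal polynomial.
\end{proof}

\subsection{Elements with given norm and trace}
Let $n=2m$ and $Q=q^m$. For $\mu \in \fq^\times$ and $\tau \in \fq$, let
$\rho(\mu,\tau)$ be the number of $z \in \mathbb{F}_{Q^2}$ with
$\Nm z=\mu$ and $\Tr f(z)=\tau$.

\begin{prop}
\label{prop:count}
There is a constant $C$, depending only on $q$, such that
$q(q-1)\rho(\mu,\tau) \leq Q^2+CQ$ for all sufficiently large $m$.
\end{prop}

\begin{proof}
For each $z$ counted by $\rho(\mu,\tau)$, the equations $\xi^{q-1}=z$ and
$\eta^q-\eta=f(z)$ have $q(q-1)$ solutions $(\xi,\eta)$ over $\fqbar$. Let
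$Z$ be the set of all these points, so that $|Z|=q(q-1)\rho(\mu,\tau)$.
Since $\Nm z=z^{(Q^2-1)/(q-1)}$ and
$\Tr f(z)=\sum_{0 \leq i<2m}f(z)^{q^i}$, we have
\begin{equation}
\label{eq:frobenius}
\xi^{Q^2}=\mu\xi, \qquad \eta^{Q^2}=\eta+\tau
\qquad\text{for } (\xi,\eta) \in Z.
\end{equation}

Elements of the ring
$$
R=\fqbar[X,Y]\big/\bigl(Y^q-Y-f(X^{q-1})\bigr)
$$
can be evaluated on $Z$. The monomials $X^iY^j$ with $i \geq 0$ and
$0 \leq j<q$ form a basis of $R$. Give $X^iY^j$ the degree $qi+2(q-1)j$.
As $q$ and $2(q-1)$ are coprime, the degrees of the basis monomials are
distinct, and they omit only finitely many nonnegative integers, say $g$
of them. For nonzero $F \in R$, let $\deg F$ be the largest degree of a
basis monomial occurring in $F$. The defining relation replaces $Y^q$ by
$aX^{2(q-1)}$, which has the same degree, plus terms of lower degree.
Hence degrees add under multiplication. The span $R_\ell$ of the basis
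monomials of degree at most $\ell$ has dimension $\ell+1-g$ for large
$\ell$.

If $F \neq 0$ vanishes on $Z$, then $|Z| \leq \deg F$. Indeed, for large
$\ell$, evaluation maps $R_\ell$ onto the space of all functions
$Z \to \fqbar$, and the kernel contains $FR_{\ell-\deg F}$, which has
codimension $\deg F$ in $R_\ell$.

It remains to construct such an $F$. Let $e_1,\dots,e_{Q-g}$ be the basis
monomials of degree less than $Q$, and consider the linear map
$$
(R_{Q+2g})^{Q-g} \to R_{Q^2+2g}, \qquad (h_i) \mapsto \sum_i h_ie_i^Q.
$$
The source has dimension $(Q-g)(Q+g+1)$, which exceeds the dimension
$Q^2+g+1$ of the target once $Q>(g+1)^2$. Choose a nonzero $(h_i)$ in the
kernel and put
$$
F=\sum_i h_i^Q \cdot e_i(\mu X,Y+\tau).
$$
By \eqref{eq:frobenius}, $F$ agrees on $Z$ with
$\sum_i h_i^Qe_i^{Q^2}=(\sum_i h_ie_i^Q)^Q=0$. The nonzero summands of $F$
have degrees $Q\deg h_i+\deg e_i$, and these are distinct modulo $Q$. So
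$F \neq 0$, and $|Z| \leq \deg F<Q^2+(2g+1)Q$.
\end{proof}

\subsection{Conclusion}
Let $m$ be large and put $M=(Q^2+CQ)/(q(q-1))$. Since
$\sum_\tau\Psi(\tau)=0$,
$$
-S_{2m}=\sum_{\mu,\tau}\bigl(M-\rho(\mu,\tau)\bigr)\chi(\mu)\Psi(\tau).
$$
By Proposition~\ref{prop:count} the numbers $M-\rho(\mu,\tau)$ are
nonnegative, and their sum is $(Q^2+CQ)-(Q^2-1)$. Thus
$|S_{2m}| \leq Cq^m+1$. By Lemma~\ref{lem:roots}, the series
$$
\sum_{m \geq 0}(\omega_1^{2m}+\omega_2^{2m})t^m
=\frac{1}{1-\omega_1^2t}+\frac{1}{1-\omega_2^2t}
$$
therefore converges for $|t|<1/q$, so the right side has no pole in that
disc. Hence $|\omega_1|,|\omega_2| \leq \sqrt q$, and
$|S_1|=|\omega_1+\omega_2| \leq 2\sqrt q$. \qed

\end{document}
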